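\documentclass{amsart}

\title[Proper Embeddings by Sliding Slits]{Proper Holomorphic Embeddings
of Planar Domains into $\mathbb{C}^2$ by Sliding Slits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\theoremstyle{definition}
\newtheorem{defin}{Definition}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Aut}{\mathrm{Aut}_1(\CC^2)}
\newcommand{\dist}{\mathrm{dist}}

\begin{document}

\begin{abstract}
We give a short proof of Wold's theorem that a finitely connected planar
domain, with or without a regular sequence removed, embeds properly into
$\CC^2$. Only textbook results are used.
\end{abstract}

\maketitle

\section{Introduction and Main Result}

A \emph{proper embedding} of an open Riemann surface into $\CC^2$ is an
injective holomorphic immersion under which compact sets have compact
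preimages. A long-standing problem asks whether one always exists. The
first planar cases to be settled were the disc \cite{St}, the annulus
\cite{La} and the punctured disc \cite{Al}. Globevnik and Stens\o nes
\cite{GS} treated bounded finitely connected domains without punctures,
and Wold \cite{Wo} then proved the following.

\begin{theorem}\label{main}
Every finitely connected domain $U\subset\CC$ embeds properly into
$\CC^2$. So does $U\setminus\{p_j\}$, whenever $\{p_j\}\subset U$
converges to a boundary point $p$ (possibly $p=\infty$) and is regular
for $U$.
\end{theorem}

The heart of \cite{Wo} is its Lemma 1, which pushes real curves out of a
ball by an automorphism of $\CC^2$. The later treatments and extensions
that we know of also rest on that lemma; see \cite{FW1,FW2,AF} and
\cite[\S\S9.10--9.11]{Fo}. There the curves are moved by a smooth isotopy
in $\CC^2$. This calls for Stolzenberg's theorem on polynomial hulls of
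curves \cite{Sb}, the Forstneri\v c--L\o w approximation theorem
\cite{FL}, and the polynomial convexity of the union of a ball and a piece
of a complex curve. The proof in \cite{Wo} uses, in addition, a theorem on
non-autonomous basins of attraction and Hilbert's slit mapping theorem.

The proof below needs none of these five results, and no polynomial hull
occurs in it. The real curves in question are slits that run to infinity
inside a complex curve $\{Q=0\}$, and we \emph{slide them along
themselves}. The velocity of this motion is a function of one variable,
which Runge's theorem supplies. It extends to $\CC^2$ as the Hamiltonian
field of a multiple of $Q$, and Euler's method turns the flow into a
composition of shears.

This step, Lemma \ref{slide}, is our contribution. The overall plan is
Wold's: pass to a slit domain, embed it as a graph with poles at the ends
of the slits, and cut it out by a Fatou--Bieberbach domain. So is the
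shear in Lemma \ref{push}, which he adapted from Buzzard and Forstneri\v c
\cite{BF}. Lemma \ref{flow} is the easiest case of Anders\'en's theorem
\cite{An}, in the form given to it by Forstneri\v c and Rosay \cite{FR},
and the final limit is the push-out method of Dixon and Esterle \cite{DE}.
Holomorphic flows on a Riemann surface are used for related purposes in
\cite[\S5]{DF} and \cite[\S2]{AF}. All the borrowed steps are proved here.

\section{Notation and Preliminaries}

The coordinates on $\CC^2$ are $(z,w)$, and $\PP^1=\CC\cup\{\infty\}$. We
write $B_r\subset\CC^2$ and $\triangle_r\subset\CC$ for the open ball and
disc of radius $r$ about $0$, and $\Aut$ for the group of holomorphic
automorphisms with Jacobian determinant $1$. Spaces $\cO(\cdot)$ of
holomorphic functions carry the topology of locally uniform convergence.

\begin{defin}
A domain $U\subset\PP^1$ is \emph{finitely connected} if
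$\PP^1\setminus U$ has finitely many components. A sequence in $U$ with
limit $p\in\partial U$ is \emph{regular} for $U$ if it lies on a
continuous curve $\beta\colon[0,1)\to U$ with $\beta(t)\to p$ as $t\to1$.
\end{defin}

\begin{defin}
A \emph{slit} is an injective holomorphic map $\sigma$ from a neighborhood
of $[0,\infty]\subset\PP^1$ to $\PP^1$ which is either the identity or
finite on $[0,\infty]$. A \emph{slit domain} is a domain
$$
S=\CC\setminus(E\cup\Sigma),\qquad
\Sigma=\sigma_1([0,\infty))\cup\dots\cup\sigma_m([0,\infty)),\quad m\geq0,
$$
where the $\sigma_i$ are slits, the arcs $\sigma_i([0,\infty])$ are
pairwise disjoint, and $E$ is a closed discrete subset of $\CC$ which
misses $\Sigma$ and contains those ends $q_i=\sigma_i(\infty)$ that are
finite.
\end{defin}

Let $Y\subset\CC$ be compact. By Runge's theorem, functions holomorphic
near $Y$ are uniform limits on $Y$ of rational functions with poles in any
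given set that meets every component of $\PP^1\setminus Y$. By Mergelyan's
theorem, if $\CC\setminus Y$ is connected, then continuous functions on
$Y$ that are holomorphic in its interior are uniform limits of
polynomials. See \cite{Ru} for both. We also recall two other classical
facts.

\begin{theorem}[Koebe; {\cite[Proposition 2.14]{Po}}]\label{koebe}
A conformal map from a domain $G\subset\PP^1$ onto $\triangle_1$ takes
each curve $[0,1)\to G$ that converges to a point of $\partial G$ to a
curve that converges to a point of $\partial\triangle_1$.
\end{theorem}

\begin{theorem}[Cartan; {\cite[\S7.4]{Ho}}]\label{cartan}
Let $D$ be $\CC^2$ or a domain biholomorphic to a ball, and let $Z$ be a
closed complex submanifold of $D$. Then the restriction map
$\cO(D)\to\cO(Z)$ is onto. Hence, by the open mapping theorem, a sequence
tending to $0$ in $\cO(Z)$ extends to a sequence tending to $0$ in
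$\cO(D)$.
\end{theorem}

\section{Reduction to Slit Domains}

\begin{proposition}\label{class}
The domains in Theorem \ref{main} are biholomorphic to slit domains.
\end{proposition}

\begin{proof}
Let $C_1,\dots,C_n$ be the components of $\PP^1\setminus U$, with
$p\in C_n$ if a sequence is given. For $i=1,\dots,n-1$ in turn, unless
$C_i$ is a point, map the simply connected domain $\PP^1\setminus C_i$
conformally onto $\PP^1\setminus[0,\infty]$. Replace $C_i$ by $[0,\infty]$
and all the other data by their images. Each of these maps is
biholomorphic near the other components. So the sequence stays regular,
and a component once treated stays the image of $[0,\infty]$ under a map
that is injective and holomorphic near $[0,\infty]$.

If $C_n$ is a point, send it to $\infty$ by a M\"obius map. Otherwise map
$\PP^1\setminus C_n$ conformally onto $\triangle_1$, and then onto
$\CC\setminus[0,\infty)$ by $\zeta\mapsto-(1+\zeta)^2/(1-\zeta)^2$. If a
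sequence is given, then $p_j=\beta(t_j)$ with $t_j\to1$, and by Theorem
\ref{koebe} we can rotate the disc so that the image of $\beta$ converges
to $1$. In both cases we end with $p_j\to\infty$ and
$C_1,\dots,C_{n-1}\subset\CC$. Let $E$ consist of the $p_j$, the one-point
components in $\CC$, and the finite ends of the slits.
\end{proof}

\begin{proposition}\label{graph}
For every slit domain there are a meromorphic function $f$ on $\CC$ with
pole set $E$ and a number $\tau>0$ such that, on $[\tau,\infty)$, the
curves $w_i=f\circ\sigma_i$ have pairwise disjoint images and each $|w_i|$
increases strictly to $\infty$.
\end{proposition}

\begin{proof}
Put
$$
f(z)=z+\sum_{e\in E}\frac{a_e}{z-e},
$$
with all $a_e\neq0$ and
$\sum_{e\neq q_1,\dots,q_m}|a_e|\,(1+\dist(e,\Sigma)^{-2})<\infty$. If
$\sigma_i$ is the identity, which happens for at most one $i$, then
$w_i'(t)\to1$ as $t\to\infty$ by dominated convergence. Otherwise
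$\sigma_i(t)=q_i+\kappa_i/t+\cdots$ with $\kappa_i\neq0$, so $w_i$ has a
simple pole at $\infty$ and $w_i'(t)\to a_{q_i}/\kappa_i$. Choose the
$a_{q_i}$ so that the $m$ limits $c_i=\lim w_i'$ have distinct arguments.
Then $w_i(t)/t\to c_i$ and $(|w_i|^2)'/t\to2|c_i|^2>0$, so any large
$\tau$ will do.
\end{proof}

\section{Proper Holomorphic Embeddings}

Fix a slit domain $S$ and take $f$, $\tau$ from Proposition \ref{graph}.
Write $f=N/P$, where $N$ and $P$ are entire and have no common zero, and
put
$$
W=\CC\setminus E,\qquad \omega(z)=(z,f(z)),\qquad Q(z,w)=P(z)w-N(z).
$$
Then $\omega$ maps $W$ biholomorphically onto the closed submanifold
$X=\{Q=0\}$ of $\CC^2$, on which $\partial Q/\partial w=P\neq0$. If $m=0$
this already embeds $S$ properly, so let $m\geq1$. The curves
$$
\gamma_i(t)=\omega(\sigma_i(t))=(\sigma_i(t),w_i(t)),\qquad 0\leq t<\infty,
$$
tend to infinity. Their union $\Gamma$ is therefore closed, and
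$X\setminus\Gamma=\omega(S)$.

For $H\in\cO(\CC^2)$ let
$V_H=(\partial H/\partial w,-\partial H/\partial z)$ be its Hamiltonian
vector field.

\begin{lemma}\label{flow}
If the flow of $V_H$ exists up to time $T$ on a compact set, then on that
set its time $T$ map is a uniform limit of elements of $\Aut$.
\end{lemma}

\begin{proof}
Flows depend continuously on the field, so we may assume that $H$ is a
polynomial. The powers $(z+aw)^d$, $a=0,\dots,d$, span the homogeneous
polynomials of degree $d$ (Vandermonde). Hence $H$ is a finite sum of
polynomials $h(z+aw)$. The flow of such a summand consists of the shears
$$
(z,w)\mapsto(z,w)+t\,h'(z+aw)\,(a,-1),
$$
which lie in $\Aut$. The composition $\Theta_t$ of these shears, one for
each summand, satisfies $\Theta_t(x)=x+tV_H(x)+O(t^2)$ locally uniformly,
as does the flow of $V_H$. As in Euler's method, the error $e_j$ after $j$
steps of $\Theta_{T/n}$ obeys $e_{j+1}\leq(1+c/n)e_j+c/n^2$, with $c$
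independent of $n$. So the $n$th iterate of $\Theta_{T/n}$ is within
$O(1/n)$ of the time $T$ map.
\end{proof}

\begin{lemma}\label{slide}
Let $\phi\in\Aut$ satisfy $\|\phi\|>r>0$ on $\Gamma$, let $L\subset S$ be
compact, and put $K=\phi^{-1}(\overline B_r)\cup\omega(L)$. For every
$T>0$ there are $\alpha_k\in\Aut$ such that, uniformly,
$$
\alpha_k\to\mathrm{id}\ \text{ on }K,\qquad
\alpha_k(\gamma_i(t))\to\gamma_i(t+T)\ \text{ for }0\leq t\leq T,\
1\leq i\leq m.
$$
\end{lemma}

\begin{proof}
Choose $r'>r$ with $\|\phi\|>r'$ on $\Gamma$, and put
$D=\phi^{-1}(B_{r'})$. Then $L\cup\omega^{-1}(\overline D)$ is a compact
subset of $S$. Let $M\subset S$ be a compact neighborhood of it, and add
to $M$ the components of $\PP^1\setminus M$ that miss $E\cup\{\infty\}$.
The enlarged set $M$ is compact. It still lies in $S$, because every slit
ends in $E\cup\{\infty\}$.

We first construct the motion in $W$. Let $\Pi$ be a closed rectangular
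neighborhood of $[0,2T]$, so small that the sets $A_i=\sigma_i(\Pi)$ are
disjoint closed Jordan domains in $W\setminus M$. Removing them
disconnects no component of $\PP^1\setminus M$, so every component of
$\PP^1\setminus(M\cup\bigcup A_i)$ meets $E\cup\{\infty\}$. Runge's
theorem gives $g_k\in\cO(W)$ with
$$
g_k\to0\ \text{ on }M,\qquad g_k\to\sigma_i'\circ\sigma_i^{-1}\
\text{ on }A_i,
$$
uniformly. For large $k$ the flow of $\dot z=g_k(z)$ therefore exists up
to time $T$ on $L$ and on each $\sigma_i([0,T])$. Its time $T$ map
converges uniformly to the identity on $L$, and to
$\sigma_i(t)\mapsto\sigma_i(t+T)$ on $\sigma_i([0,T])$.

Next we extend the motion to $\CC^2$. Regard $g_k/P$ as a function on $X$.
It tends to $0$ on $X\cap D\subset\omega(M)$. By Theorem \ref{cartan} it
has an extension $u_k\in\cO(\CC^2)$, and its restriction to $X\cap D$ has
an extension $v_k\in\cO(D)$ with $v_k\to0$. Then $u_k-v_k=Qh_k$ with
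$h_k\in\cO(D)$. Since $D$ is a ball in the global coordinates $\phi$,
there are entire functions $\tilde h_k$ with $h_k-\tilde h_k\to0$ in
$\cO(D)$. The entire function $\chi_k=u_k-Q\tilde h_k$ equals $g_k/P$ on
$X$, and on $D$ we have $\chi_k=v_k+Q(h_k-\tilde h_k)\to0$.

Put $H_k=\chi_kQ$. As $V_{H_k}\to0$ locally uniformly on $D$, the time $T$
map of $V_{H_k}$ is defined on $\phi^{-1}(\overline B_r)$ for large $k$
and tends uniformly to the identity there. Over $W$ we have
$Q=P\cdot(w-f)$, so at a point $\omega(z)$ of $X$
$$
V_{H_k}=\chi_kV_Q=g_k(z)\,(1,f'(z))=g_k(z)\,\omega'(z).
$$
Thus $\omega$ carries the flow of $\dot z=g_k(z)$ to the flow of
$V_{H_k}$. The time $T$ maps of the $V_{H_k}$ therefore have the required
limits on the compact set $K\cup\bigcup\gamma_i([0,T])$. By Lemma
\ref{flow} we can choose $\alpha_k\in\Aut$ within $1/k$ of them on that
set.
\end{proof}

Sliding takes care of any bounded part of $\Gamma$. One more shear takes
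care of the rest.

\begin{lemma}\label{push}
Let $\phi$ and $K$ be as in Lemma \ref{slide}, and let $R,\epsilon>0$.
There is $\tilde\phi\in\Aut$ with $\|\tilde\phi-\phi\|<\epsilon$ on $K$
and $\|\tilde\phi\|>R$ on $\Gamma$.
\end{lemma}

\begin{proof}
Choose $\rho$ with $|w|<\rho$ on $K$ and on every $\gamma_i([0,\tau])$,
and let $t_i>\tau$ be the unique time with $|w_i(t_i)|=\rho$. Take
$T\geq\max t_i$ so large that $\|\phi(\gamma_i(t))\|>R$ for all $i$ and
all $t\geq T$. Let $\theta=\phi\circ\alpha_k$, with $\alpha_k$ from Lemma
\ref{slide} and $k$ large. Then $\|\theta-\phi\|<\epsilon$ on $K$, and the
compact set $C=\theta^{-1}(\overline B_R)$ misses every
$\gamma_i([0,t_i])$. Fix $s>\rho$ with
$C\subset\triangle_s\times\triangle_s$.

By the maximum principle, the open set
$\{z:\|\theta(z,w_i(t_i))\|>R\}$ has no bounded component. It therefore
contains a path $\eta_i\colon[0,\infty)\to\CC$ which starts at
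$\sigma_i(t_i)$ and is constant, of modulus greater than $s$, on
$[1,\infty)$. For large $\lambda$ the curve
$$
t\mapsto\bigl(\eta_i(\lambda(t-t_i)),\,w_i(t)\bigr),\qquad t\geq t_i,
$$
misses $C$. Indeed, for $t\leq t_i+1/\lambda$ its second coordinate is
close to $w_i(t_i)$, and afterwards its first coordinate lies outside
$\triangle_s$.

Let $\Gamma_s=\Gamma\cap\{|w|\leq s\}$, and let $Y$ be the union of
$\overline\triangle_\rho$ and the projection of $\Gamma_s$ to the
$w$-axis. By Proposition \ref{graph}, $Y$ is a closed disc with $m$
disjoint smooth arcs attached, each at one end, so $\CC\setminus Y$ is
connected. Define a continuous function $h$ on $Y$ by
$$
h=0\ \text{ on }\overline\triangle_\rho,\qquad
h(w_i(t))=\eta_i(\lambda(t-t_i))-\sigma_i(t)\ \text{ on the $i$th arc}.
$$
The map $(z,w)\mapsto(z+h(w),w)$ fixes $K$ pointwise and sends the compact
set $\Gamma_s$ into $\CC^2\setminus C$. By Mergelyan's theorem there is
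thus a polynomial $\tilde h$ such that $\psi(z,w)=(z+\tilde h(w),w)$
satisfies $\psi(\Gamma_s)\cap C=\emptyset$ and
$\|\theta\circ\psi-\phi\|<\epsilon$ on $K$. Since $\psi$ preserves $w$,
the set $\psi(\Gamma\setminus\Gamma_s)$ misses $C$ as well. Take
$\tilde\phi=\theta\circ\psi$.
\end{proof}

\begin{theorem}\label{embed}
There are a domain $\Omega\subset\CC^2$ with $\Omega\cap X=\omega(S)$ and
a biholomorphic map $\Phi$ of $\Omega$ onto $\CC^2$.
\end{theorem}

\begin{proof}
Let $L_1,L_2,\dots$ be compact sets with union $S$. Choose a translation
$\phi_1$ and $r_1>0$ with $\|\phi_1\|>r_1$ on $\Gamma$. Given
$\phi_n\in\Aut$ with $\|\phi_n\|>r_n$ on $\Gamma$, put
$$
\Omega_n=\phi_n^{-1}(B_{r_n}),\qquad
K_n=\overline\Omega_n\cup\omega(L_n),\qquad
r_{n+1}=1+\max_{K_n}\|\phi_n\|\geq1+r_n.
$$
Lemma \ref{push} gives $\phi_{n+1}\in\Aut$ with
$\|\phi_{n+1}-\phi_n\|<2^{-n}$ on $K_n$ and $\|\phi_{n+1}\|>r_{n+1}$ on
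$\Gamma$. Then $K_n\subset\Omega_{n+1}$. So the increasing union
$\Omega=\bigcup\Omega_n$ contains $\omega(S)$ and misses $\Gamma$, that
is, $\Omega\cap X=\omega(S)$.

The $\phi_n$ converge locally uniformly on $\Omega$ to a holomorphic map
$\Phi$ with $\|\Phi-\phi_n\|\leq1$ on $\overline\Omega_n$. It has Jacobian
determinant $1$ and is a limit of injective maps, so it is injective by
Hurwitz's theorem. Given $b\in\CC^2$, take $n$ with $r_n\geq\|b\|+1$. The
map $x\mapsto b+x-\Phi(\phi_n^{-1}(x))$ sends $\overline B_{r_n}$ into
itself, so by Brouwer's theorem it has a fixed point. Hence
$b\in\Phi(\Omega)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{class} it is enough to embed a slit domain $S$.
Theorem \ref{embed} exhibits $\omega(S)=X\cap\Omega$ as a closed
submanifold of $\Omega$, so $\Phi\circ\omega\colon S\to\CC^2$ is a proper
embedding.
\end{proof}

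\end{document}
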